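\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheoremstyle{dashit}{}{}{\itshape}{}{\scshape}{~--}{ }{}
\newtheoremstyle{dashrm}{}{}{}{}{\scshape}{~--}{ }{}
\theoremstyle{dashit}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{dashrm}
\newtheorem{rem}[lem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hl}{\mathrm{H}^2_{\ell}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Span}{span}

\title[The Guillot--Kassel theorem]
{An elementary proof of the Guillot--Kassel theorem
on invariant Drinfeld twists}
\author{Claude}
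\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $k$ an algebraically closed field of
characteristic zero. Guillot and Kassel attached to each class of invariant
Drinfeld twists on~$k[G]$ an abelian normal subgroup of~$G$ and an
alternating form on its dual. Their main theorem determines the fibres of
this map and shows that it is onto when $G$ has odd order. We give a short
proof of the whole theorem, the construction of the map included, using only
linear algebra and the characters of finite abelian groups. It needs no
Tannakian formalism, no classification of twists, and no structure theory of
Hopf algebras.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives an elementary proof of the main theorem of Guillot and Kassel
\cite[Th.~4.5]{GK} on the group~$\Hl(G)$ of classes of invariant Drinfeld
twists on the algebra of a finite group~$G$. Twists go back to
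Drinfeld~\cite{Dr}, and their study on group algebras to Movshev~\cite{Mov}.
One reason to compute~$\Hl(G)$ is that it is the second lazy cohomology
group~\cite{BC} of the Hopf algebra of functions on~$G$.

The theorem concerns a map
\[
\Theta : \Hl(G) \to \B(G) \, ,
\]
whose target consists of the abelian normal subgroups of~$G$ equipped with an
invariant non-degenerate alternating form on their dual. It says that the
fibres of~$\Theta$ are the left cosets of $\Int_k(G)/\Inn(G)$, the group of
outer automorphisms of~$G$ that become inner in~$k[G]$, and that $\Theta$ is
surjective if $|G|$ is odd.

The proof in~\cite{GK} passes from a twist~$F$ to the tensor
$R_F = F_{21}F^{-1}$ and then calls on three outside results:

(a) Radford's theory of minimal quasi-triangular Hopf algebras~\cite{Rad},
which produces the abelian subgroup;

(b) a theorem of Aljadeff, Etingof, Gelaki and Nikshych on the behaviour of
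integrals under twisting~\cite{AEGN}, which, combined with the properties of
the Drinfeld element, shows that the form is alternating;

(c) the triviality of symmetric twists, which Etingof and Gelaki
\cite[Cor.~3.3]{EG1} deduced from the uniqueness of fibre functors~\cite{DM}
and, alternatively, from Movshev's structure theory.

The other treatments known to us also rest on structure theorems. Davydov's
earlier description of invariant twists~\cite{Da2} uses the classification of
Galois algebras. The extension to algebraic groups in \cite[Sect.~5]{EG3}
uses the fact that every twist is equivalent to a minimal one on a subgroup.
The parallel results for compact groups in~\cite{NT} use the theory of
ergodic actions.

We keep the outline of~\cite{GK} and replace each of (a), (b), (c) by a
direct argument of a few lines.

(a$'$) Write $R_F = \sum_{g\in A} g\otimes r_g$, where $A$ is a subset of~$G$
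and each $r_g$ is non-zero. The $r_g$ are orthogonal idempotents, and they
have the same linear span as~$A$. This shows at once that $A$ is a subgroup,
that it is abelian, and that $R_F$ comes from a non-degenerate form~$b$.

(b$'$) The coefficients of the tensors $g\otimes g^{-1}$ in~$R_F$ add up
to~$1$. Their sum is also the mean of the values $b(\tau,\tau)$, so $b$ is
alternating.

(c$'$) A symmetric twist~$F$ defines a commutative algebra, and any character
of this algebra is a non-zero solution of $F\,\Delta(a) = a\otimes a$. The
equation itself prevents $a$ from being a zero divisor, so $F$ is a
coboundary.

These arguments have antecedents. Triangular structures on~$k[G]$ were
classified by Davydov \cite[Sect.~4--5]{Da1}, following Radford, through the
spans of the left and right factors of the $R$-matrix. Step~(a$'$) compares
the same spans, but does so in the basis~$G$, which makes Hopf subalgebras
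and their duals unnecessary. Step~(b$'$) is what remains of the argument by
categorical dimensions in \cite[Lemma~4.2]{EG1} once the categories and the
Drinfeld element are removed. The algebra in~(c$'$) is Movshev's. Its
commutativity is put to the same use in \cite[Rem.~3.4]{EG1} and
\cite[Sect.~1]{NT}, and the guiding principle is the familiar one that a
torsor with a point is trivial. The saving here is that we never need to know
that this algebra is semisimple, or that $G$ permutes its characters
transitively. The remaining steps are standard; we prove them too, and name
their sources as they occur.

Section~\ref{sec-twists} contains the definitions and step~(c$'$).
Steps (a$'$) and~(b$'$) occupy Section~\ref{sec-forms}. The theorem is stated
and proved in Section~\ref{sec-main}. Section~\ref{sec-field}, on which the
proof does not depend, adds two comments on other ground fields.

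\subsection*{Convention}

Except in Section~\ref{sec-field}, the field~$k$ is algebraically closed of
characteristic zero. We fix a finite group~$G$ and put $H = k[G]$. The algebra
maps $\Delta : H\to H\otimes H$ and $\eps : H\to k$ are given by
$\Delta(g) = g\otimes g$ and $\eps(g)=1$ for $g\in G$. We write $H^\times$ for
the group of units of~$H$ and $H^*$ for the dual vector space.

\section{Twists on group algebras}\label{sec-twists}

In this section we define~$\Hl(G)$ and its subgroup $\Int_k(G)/\Inn(G)$, and
we show that symmetric twists are coboundaries.

\subsection{Invariant twists}

Let $X\mapsto X_{21}$ be the flip of $H\otimes H$. A tensor $X\in H\otimes H$
is \emph{symmetric} if $X_{21}=X$, and \emph{invariant} if it commutes with
$g\otimes g$ for all $g\in G$.

For disjoint non-empty subsets $I,J$ of $\{1,2,3\}$, let $X\mapsto X_{I,J}$ be
the algebra map $H^{\otimes 2}\to H^{\otimes 3}$ that sends $g\otimes h$
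($g,h\in G$) to the pure tensor with $g$ in the places~$I$, with $h$ in the
places~$J$, and with $1$ elsewhere. For instance,
\[
(g\otimes h)_{3,1} = h\otimes 1\otimes g
\quad\text{and}\quad
X_{12,3} = (\Delta\otimes\id)(X) \, .
\]
A \emph{twist} is an invertible $F\in H\otimes H$ such that
\begin{equation}\label{eq-twist}
F_{i,j}\,F_{ij,l} = F_{j,l}\,F_{i,jl}
\end{equation}
for $(i,j,l)=(1,2,3)$. Permuting the tensor factors, we see that
\eqref{eq-twist} then holds for every ordering $(i,j,l)$ of $1,2,3$.

If $X$ is invariant, then $X_{i,j}$ commutes with $Y_{ij,l}$ and $Y_{l,ij}$ for
every~$Y$. On invariant tensors, therefore, both sides of~\eqref{eq-twist} are
multiplicative in~$F$, and so the invariant twists form a group~$Z^2$.

\subsection{Coboundaries}

The \emph{coboundary} of $a\in H^\times$ is
\[
\delta(a) = (a\otimes a)\,\Delta(a^{-1}) \, .
\]
It is a symmetric twist, both sides of~\eqref{eq-twist} being equal to
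$(a\otimes a\otimes a)\,\Delta(a^{-1})_{12,3}$. Let $N$ be the normalizer
of~$G$ in~$H^\times$. The following formal lemma is the part of
\cite[Prop.~1.7]{GK} that gives the theorem its meaning.

\begin{lem}\label{lem-N}
(a) The twist $\delta(a)$ is invariant if and only if $a\in N$.

(b) The map $\delta : N\to Z^2$ is a homomorphism with kernel~$G$.
\end{lem}

\begin{proof}
Comparing coefficients shows that the non-zero solutions of
$\Delta(x)=x\otimes x$ are the elements of~$G$. Now $\delta(a)$ commutes with
$g\otimes g$ exactly when $x=a^{-1}ga$ is such a solution, which gives~(a).
Similarly, $\delta(a)=1\otimes 1$ exactly when $a\in G$. Finally, for
$a,a'\in N$ the invariance of~$\delta(a')$ yields
$\delta(aa') = (a\otimes a)\,\delta(a')\,\Delta(a^{-1}) = \delta(a)\,\delta(a')$.
\end{proof}

Let $C\subset N$ be the group of central units of~$H$. Then $\delta(C)$ is
central in~$Z^2$, and by definition
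\[
\Hl(G) = Z^2/\delta(C) \, .
\]
The group $\Int_k(G)$ consists of the automorphisms of~$G$ given by conjugation
by elements of~$N$. Thus $\Int_k(G)\cong N/C$, and the group $\Inn(G)$ of inner
automorphisms corresponds to~$CG/C$. By Lemma~\ref{lem-N}\,(b),
\begin{equation}\label{eq-Int}
\Int_k(G)/\Inn(G) \cong N/CG \cong \delta(N)/\delta(C) \subset \Hl(G) \, .
\end{equation}
This is how $\Int_k(G)/\Inn(G)$ is regarded as a subgroup of~$\Hl(G)$.

\subsection{Symmetric twists}

Here is a direct proof of \cite[Cor.~3.3]{EG1}.

\begin{prop}\label{prop-sym}
Every symmetric twist~$F$ equals $\delta(a)$ for some $a\in H^\times$.
\end{prop}

\begin{proof}
Following Movshev, define a product on~$H^*$ by
\[
(\alpha * \beta)(x) = (\alpha\otimes\beta)\bigl(F\,\Delta(x)\bigr)
\qquad (x\in H) \, .
\]
It is associative by~\eqref{eq-twist} and commutative because $F$ is
symmetric. It also has a unit. Indeed, applying $\id\otimes\eps\otimes\id$ to
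$F_{1,2}F_{12,3}=F_{2,3}F_{1,23}$ and cancelling~$F$ gives
$(\id\otimes\eps)(F)\otimes 1 = 1\otimes(\eps\otimes\id)(F)$. So the invertible
element $(\eps\otimes\id)(F)$ is a scalar~$\lambda$, and $\lambda^{-1}\eps$ is
a unit for~$*$.

The quotient of $(H^*,*)$ by a maximal ideal is a finite extension of~$k$,
hence is~$k$. The quotient map $H^*\to k$ is evaluation at some non-zero
element $a=\sum_{g} a_g\, g$ of~$H$, and its multiplicativity means that
\begin{equation}\label{eq-point}
F\,\Delta(a) = a\otimes a \, .
\end{equation}
If $x\in H$ satisfies $ax=0$, then
\[
0 = F^{-1}(ax\otimes a) = \Delta(a)\,(x\otimes 1)
  = \sum_{g\in G} a_g\, gx\otimes g \, .
\]
Choosing $g$ with $a_g\neq 0$, we get $gx=0$, so $x=0$. As $H$ is
finite-dimensional, $a$ is invertible, and \eqref{eq-point} says that
$F=\delta(a)$.
\end{proof}

\section{From twists to bilinear forms}\label{sec-forms}

In this section we show that, for an invariant twist~$F$, the tensor
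\[
R_F = F_{21}\,F^{-1}
\]
comes from a non-degenerate alternating form on the dual of an abelian
subgroup.

\subsection{Forms as tensors}\label{subsec-forms}

Let $A$ be an abelian subgroup of~$G$ and $\Ah$ the group of its characters,
which we extend linearly to~$k[A]$. The primitive idempotents
\[
e_\tau = \frac{1}{|A|}\sum_{g\in A}\tau(g)\,g^{-1} \qquad (\tau\in\Ah)
\]
form the basis of~$k[A]$ dual to~$\Ah$. Hence
\[
b\longmapsto R(A,b) = \sum_{\sigma,\tau\in\Ah} b(\sigma,\tau)\,
e_\sigma\otimes e_\tau
\]
is an isomorphism from the algebra of functions on $\Ah\times\Ah$ onto
$k[A]\otimes k[A]$, and $b(\sigma,\tau) = (\sigma\otimes\tau)(R(A,b))$.

A function $b : \Ah\times\Ah\to k^\times$ is a \emph{bilinear form} if it is
multiplicative in each variable. In that case
$b(\sigma,\tau)=\sigma(\varphi(\tau))$ for a unique map $\varphi : \Ah\to A$;
equivalently,
\begin{equation}\label{eq-phi}
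R(A,b) = \sum_{\tau\in\Ah}\varphi(\tau)\otimes e_\tau \, .
\end{equation}
The form is \emph{non-degenerate} if $\varphi$ is bijective, and
\emph{alternating} if $b(\tau,\tau)=1$ for all~$\tau$.

\begin{lem}\label{lem-unique}
A pair $(A,b)$, with $b$ a non-degenerate bilinear form, is determined by the
tensor $R(A,b)\in H\otimes H$. This tensor is invariant if and only if $A$ is
normal and $b$ is $G$-invariant.
\end{lem}

\begin{proof}
By~\eqref{eq-phi}, $A$ is the set of elements of~$G$ that occur in the first
factor of~$R(A,b)$; once $A$ is known, so is~$b$. The second assertion follows,
because conjugation by $g\otimes g$ turns the tensor of $(A,b)$ into the tensor
of the conjugate pair.
\end{proof}

\subsection{Three identities}

For $X\in H\otimes H$, let $t(X)$ be the sum over $g\in G$ of the coefficients
of $g\otimes g^{-1}$ in~$X$. The first two identities below are instances of
Drinfeld's observation that twisting preserves triangular
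structures~\cite{Dr}.

\begin{lem}\label{lem-three}
If $F$ is an invariant twist, then $R=R_F$ is invariant and satisfies
\[
\textup{(i)}\ \ R_{21}=R^{-1} \, , \qquad
\textup{(ii)}\ \ R_{12,3}=R_{1,3}\,R_{2,3} \, , \qquad
\textup{(iii)}\ \ t(R)=1 \, .
\]
\end{lem}

\begin{proof}
Invariance and~(i) are clear. For~(ii), we use \eqref{eq-twist} and the
relation $RF=F_{21}$ in turn:
\begin{alignat*}{2}
R_{1,3}\,R_{2,3}\,F_{1,2}\,F_{12,3}
 &= R_{1,3}\,R_{2,3}\,F_{2,3}\,F_{1,23} &&= R_{1,3}\,F_{3,2}\,F_{1,23} \\
 &= R_{1,3}\,F_{1,3}\,F_{13,2}          &&= F_{3,1}\,F_{13,2} \\
 &= F_{1,2}\,F_{3,12}                   &&= F_{1,2}\,R_{12,3}\,F_{12,3} \, .
\end{alignat*}
Since $F$ is invariant, $F_{1,2}$ commutes with~$R_{12,3}$, and we may cancel
$F_{1,2}\,F_{12,3}$.

For~(iii), note that $t(X_{21}Y)=t(YX)$ for all $X,Y\in H\otimes H$. Indeed,
for $X=g\otimes h$ and $Y=u\otimes v$ with $g,h,u,v\in G$, this says that
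$hugv=1$ if and only if $ugvh=1$. Hence $t(F_{21}F^{-1})=t(F^{-1}F)=1$.
\end{proof}

\subsection{Solving the identities}

We now read off the subgroup and the form from the coefficients of~$R$.

\begin{prop}\label{prop-R}
Let $R\in H\otimes H$ be invertible and satisfy \textup{(i)}, \textup{(ii)}
and~\textup{(iii)}. Then $R=R(A,b)$ for an abelian subgroup~$A$ of~$G$ and a
non-degenerate alternating bilinear form~$b$ on~$\Ah$.
\end{prop}

\begin{proof}
Write $R=\sum_{g\in A} g\otimes r_g$, where $A$ is a subset of~$G$ and the
elements $r_g\in H$ are non-zero. Identity~(ii) reads
\[
\sum_{g\in A} g\otimes g\otimes r_g
 = \sum_{g,h\in A} g\otimes h\otimes r_g r_h \, .
\]
So the $r_g$ are orthogonal idempotents, and in particular they are linearly
independent. Their sum $(\eps\otimes\id)(R)$ is an invertible idempotent, hence
equals~$1$. It follows that $R^{-1}=\sum_{g\in A} g^{-1}\otimes r_g$, and (i)
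becomes
\[
\sum_{g\in A} r_g\otimes g = \sum_{g\in A} g^{-1}\otimes r_g \, .
\]
On each side the first factors are linearly independent. Applying
$\alpha\otimes\id$ for all $\alpha\in H^*$, we therefore obtain
\begin{equation}\label{eq-span}
\Span A = \Span\{\, r_g \mid g\in A \,\} \, .
\end{equation}

The right-hand side is a commutative subalgebra containing~$1$, and the
left-hand side meets~$G$ exactly in~$A$. As $G$ is finite, $A$ is an abelian
subgroup. By~\eqref{eq-span} again, the orthogonal idempotents~$r_g$ form a
basis of~$k[A]$, so they are its primitive idempotents. Thus
$R=\sum_\tau\varphi(\tau)\otimes e_\tau$ for a bijection $\varphi:\Ah\to A$;
in other words, $R=R(A,b)$ with $b(\sigma,\tau)=\sigma(\varphi(\tau))$. The
function~$b$ is multiplicative in~$\sigma$, and (i) gives
\begin{equation}\label{eq-skew}
b(\sigma,\tau)\,b(\tau,\sigma)=1 \, .
\end{equation}
Hence $b$ is bilinear, and it is non-degenerate because $\varphi$ is bijective.

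Finally, $t(g\otimes e_\tau)=\tau(g)/|A|$ for $g\in A$, so (iii) reads
\[
\frac{1}{|A|}\sum_{\tau\in\Ah} b(\tau,\tau) = 1 \, .
\]
By bilinearity and~\eqref{eq-skew}, the map $\tau\mapsto b(\tau,\tau)$ is a
character of~$\Ah$. Its sum is non-zero, so it is trivial and $b$ is
alternating.
\end{proof}

\begin{rem}
Identity~(iii) does not follow from the other two. If $u\in G$ has order~$2$,
then $R=\frac12(1\otimes1+1\otimes u+u\otimes1-u\otimes u)$ satisfies (i)
and~(ii), whereas $t(R)=0$.
\end{rem}

\section{The main theorem}\label{sec-main}

In this section we construct~$\Theta$ and deduce the theorem from
Propositions~\ref{prop-sym} and~\ref{prop-R}.

\subsection{Construction of $\Theta$}

We write $\B(G)$ for the set of all $(A,b)$ in which $A$ is an abelian normal
subgroup of~$G$ and $b$ is a $G$-invariant non-degenerate alternating bilinear
form on~$\Ah$. The pair with $A$ trivial is denoted by~$1$.

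Let $F$ be an invariant twist. By Lemma~\ref{lem-three},
Proposition~\ref{prop-R} and Lemma~\ref{lem-unique}, there is exactly one pair
$(A,b)\in\B(G)$ such that
\[
R_F=R(A,b) \, ,
\]
and we put $\Theta(F)=(A,b)$. For $E\in Z^2$ we have
$R_{FE}=F_{21}\,(E_{21}E^{-1})\,F^{-1}$, so that
\begin{equation}\label{eq-fibre}
\Theta(FE)=\Theta(F) \iff R_{FE}=R_F \iff E_{21}=E \, .
\end{equation}
The elements of~$\delta(C)$ being symmetric, $\Theta$ descends to a map
$\Hl(G)\to\B(G)$.

This is the map of \cite[Sect.~4.4]{GK}. There $k[A]$ is defined as the
smallest Hopf subalgebra of~$H$ whose tensor square contains~$R_F$, and $b$ by
$R_F=R(A,b)$; formula~\eqref{eq-phi} shows that our pair has these properties.

\subsection{Fibres and surjectivity}

\begin{thm}[Guillot--Kassel]\label{thm-main}
Let $G$ be a finite group and $k$ an algebraically closed field of
characteristic zero.

(a) Two elements of~$\Hl(G)$ have the same image under~$\Theta$ if and only if
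they lie in the same left coset of $\Int_k(G)/\Inn(G)$.

(b) The fibre $\Theta^{-1}(1)$ is a subgroup, and
$\Theta^{-1}(1)\cong\Int_k(G)/\Inn(G)$.

(c) If $(A,b)\in\B(G)$ and $|A|$ is odd, then $(A,b)=\Theta(F)$ for an
invariant twist~$F$ lying in $k[A]\otimes k[A]$. If $|G|$ is odd, this applies
to every pair, and $\Theta$ is onto.
\end{thm}

\begin{proof}
(a) By Proposition~\ref{prop-sym} and Lemma~\ref{lem-N}\,(a), the symmetric
elements of~$Z^2$ are exactly those of~$\delta(N)$. So by~\eqref{eq-fibre} the
invariant twists with the same image as~$F$ form the coset $F\,\delta(N)$. Now
divide by~$\delta(C)$ and use~\eqref{eq-Int}.

(b) Since $\Theta(1\otimes1)=1$, this is the case of the trivial coset in~(a).

(c) Let $|A|=2m+1$ and $R=R(A,b)$. We take
\[
F = R^m = R(A,c)\in k[A]\otimes k[A] \, , \quad\text{where } c=b^m \, .
\]
This tensor is invertible, and it is invariant because $R$ is
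(Lemma~\ref{lem-unique}). Evaluated on characters $\rho,\sigma,\tau$ of~$A$,
Equation~\eqref{eq-twist} becomes
\[
c(\rho,\sigma)\,c(\rho\sigma,\tau)=c(\sigma,\tau)\,c(\rho,\sigma\tau) \, ,
\]
which holds by bilinearity. So $F\in Z^2$. As $b$ is bilinear and alternating,
we have $R^{2m+1}=1\otimes1$ and $R_{21}=R^{-1}$. Therefore $R_F=R^{-2m}=R$,
that is, $\Theta(F)=(A,b)$.
\end{proof}

The proof of~(c) is the usual extraction of a square root, as in
\cite[Sect.~3]{EG2}, \cite[Sect.~3]{Da2} and~\cite{GK}.

\section{Other ground fields}\label{sec-field}

In this section we comment on the two hypotheses made on~$k$.

\subsection{Positive characteristic}

Let $k$ be algebraically closed of characteristic~$p>0$, where $p$ may
divide~$|G|$. If only subgroups~$A$ of order prime to~$p$ are admitted in
Section~\ref{subsec-forms} and in~$\B(G)$, then Theorem~\ref{thm-main} holds
with the same proof. One has only to add, after~\eqref{eq-span}, that the
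algebra~$k[A]$ is isomorphic to~$k^{|A|}$; thus $A$ has $|A|$ characters, and
its order is prime to~$p$. For earlier versions of the theorem in positive
characteristic, see \cite{Gu} and~\cite[Sect.~5]{EG3}.

\subsection{Fields that are not algebraically closed}

Formula~\eqref{eq-phi} gives an obstruction to rationality. If a class with
image $(A,b)$ contains a twist~$F$ with coefficients in a subfield~$k_0$
of~$k$, then $R_F$ has coefficients in~$k_0$, so $k_0$ contains the values of
all characters of~$A$.

For example, let $A=(\ZZ/3)^2$ and $G=A\rtimes\ZZ/2$, where $\ZZ/2$ acts by
inversion. Both non-degenerate alternating forms on~$\Ah$ are $G$-invariant. By
Theorem~\ref{thm-main}\,(c) they come from classes over~$\overline{\QQ}$, and
these classes contain no twist with rational coefficients. On the other hand,
every irreducible representation of~$G$ has a non-zero vector fixed by some
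subgroup of order~$3$. This subgroup is normal with quotient~$S_3$, so the
representation factors through~$S_3$ and is defined over~$\QQ$. Hence extension
of scalars from a splitting field of~$G$ to its algebraic closure need not be
surjective on~$\Hl(G)$. The surjectivity asserted in Theorem~6.3 of the arXiv
version of~\cite{GK} thus requires a further hypothesis. The main theorem of
that paper is not affected.

\end{document}
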